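\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\hU}{\widehat{U}}

\begin{document}
\title[Kashiwara and Zelevinsky involutions]{A short proof that the Kashiwara and Zelevinsky involutions agree in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jacon and Lecouvey that the Kashiwara involution $\ast$ and the Zelevinsky involution $\tau$ agree on aperiodic multisegments. Deleting the first entry of every segment is a morphism of crystals. We compare it with Kashiwara's embeddings and read off the action of the starred operators. The same two lemmas also reprove that aperiodic multisegments realize $B(\infty)$, so the description of $\ast$ rests on Kashiwara's embedding theorem alone.
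\end{abstract}

\maketitle

\section{Introduction}

Let $e\geq 2$. The crystal $B_e(\infty)$ of type $A_{e-1}^{(1)}$ carries two involutions of different origins. The Kashiwara involution $\ast$ comes from reversing products in the quantum group. The Zelevinsky involution $\tau$ comes from an automorphism of the affine Hecke algebra at an $e$-th root of unity. Jacon and Lecouvey \cite{JL} proved that $\ast=\tau$. The purpose of this paper is to give a simpler proof.

The involution $\tau$ goes back to Zelevinsky \cite{Ze} and to Moeglin and Waldspurger \cite{MW}. At roots of unity it was determined by Leclerc, Thibon and Vasserot \cite{LTV}, who described $B_e(\infty)$ by operators $\tf_i$ lengthening one segment of a multisegment on the right. There are mirror operators $\hf_i$ lengthening a segment on the left. In view of \cite{LTV}, the equality $\ast=\tau$ amounts to
\begin{equation}\label{goal}
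\tf_j^{\ast}=\hf_j\qquad\text{for all }j\in\Z/e\Z.
\end{equation}

The proof of \eqref{goal} in \cite{JL} follows, case by case, the effect of each family of operators on the signature words of the other. It then shows that $\hf_j$ and $\tf_j^\ast$ fail to commute with $\tf_i$ at the same vertices and in the same way. Claxton and Tingley \cite{CT} make a similar analysis in finite type $A$. There are also algebraic approaches. As pointed out in \cite{JL}, an equivalent identity follows from Grojnowski's work on Hecke modules \cite{Groj}. Ariki, Jacon and Lecouvey \cite[\S 2.3]{AJL} observe that \eqref{goal} results from transposing representations of the cyclic quiver. That deduction is brief, but it relies on the Hall algebra realization of the quantum group, on Lusztig's theorem relating its canonical basis to aperiodic orbits, and on the computation of the crystal operators on the PBW basis in \cite{LTV}.

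Our proof uses no signature words, no commutation relations between $\tf_i$ and $\hf_j$, and no Hall algebra. We put a crystal structure $W$ on the root lattice and check two morphisms,
\[
\beta:B_e(\infty)\to B_e(\infty)\otimes W
\qquad\text{and}\qquad
R_j:W\otimes B_j\to B_{j+1}\otimes W,
\]
where $B_j$ is the elementary crystal and $\beta$ cuts off the heads of the segments. A morphism out of $B_e(\infty)$ is determined by the image of one vertex. This forces a relation between $\beta$ and Kashiwara's embeddings, and that relation is a recursion for $\tf_j^\ast$. The operators $\hf_j$ satisfy the same recursion by their definition.

Both morphisms have antecedents. Up to the symmetry $i\mapsto -i$ and a lift of the weights, $W$ is the limit of perfect crystals of Kang, Kashiwara and Misra \cite{KKM}, and $\beta$ is one step of their path realization. The map $R_j$ is a cyclic variant of the braid-type isomorphisms of Nakashima \cite{Nak}. It is modelled on the relations of Lam and Pylyavskyy \cite[\S 6]{LP} that move a Chevalley generator across a whirl or a curl. What we add is their use to determine $\ast$. We verify both maps directly.

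Section 2 fixes the notation for crystals and multisegments and states Kashiwara's embedding theorem, the only result we quote for \eqref{goal}. Section 3 recalls from \cite{LTV} how the automorphisms of the Hecke algebra act on multisegments. As in \cite{JL}, this serves only to pass from \eqref{goal} to $\ast=\tau$. Section 4 contains the proof. In Section 5 we recover the labelling of $B_e(\infty)$ by aperiodic multisegments. A reader who takes this labelling for granted, as \cite{JL} does, can stop after Section 4.

\section{Crystals and multisegments in affine type $A$}

\subsection{Crystals}
The indices $i,j$ run over $\Z/e\Z$. Let $Q=\bigoplus_i\Z\alpha_i$ be the root lattice. For $x=\sum_i x_i\alpha_i\in Q$ we have
\[
\langle h_i,x\rangle=2x_i-x_{i-1}-x_{i+1},
\]
also when $e=2$. We write $t_+=\max(t,0)$.

We never use the raising operators. So for us a \emph{crystal} is a set with maps $\wt$ to $Q$ and $\eps_i$ to $\Z\cup\{-\infty\}$, and with operators $\tf_i$ defined on the vertices where $\eps_i$ is finite. We put $\varphi_i=\eps_i+\langle h_i,\wt\rangle$. A \emph{morphism} is a map that preserves $\wt$ and the $\eps_i$ and commutes with the $\tf_i$.

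Tensor products follow Kashiwara's convention. The weight of a vertex $b=b_1\otimes\cdots\otimes b_r$ is the sum of the weights of its factors. Given $i$, put
\begin{equation}\label{tensor}
s_k=\eps_i(b_k)-\langle h_i,\wt b_1+\cdots+\wt b_{k-1}\rangle .
\end{equation}
Then $\eps_i(b)=\max_k s_k$, and $\tf_i$ acts on the last factor $b_k$ for which $s_k$ is maximal. This product is associative, and a tensor product of morphisms is a morphism. For two factors, $\tf_i$ acts on $b_1$ exactly when $\varphi_i(b_1)>\eps_i(b_2)$, and
\begin{equation}\label{two}
\begin{aligned}
\eps_i(b_1\otimes b_2)&=\eps_i(b_1)+\bigl(\eps_i(b_2)-\varphi_i(b_1)\bigr)_+ &&\text{if $\eps_i(b_1)$ is finite},\\
\varphi_i(b_1\otimes b_2)&=\varphi_i(b_2)+\bigl(\varphi_i(b_1)-\eps_i(b_2)\bigr)_+ &&\text{if $\eps_i(b_2)$ is finite}.
\end{aligned}
\end{equation}

Let $B_e(\infty)$ be the crystal of the negative part of $U_v(\widehat{\mathfrak{sl}}_e)$. Its highest vertex $u$ has $\wt u=0$ and $\eps_i(u)=0$ for all $i$. Every vertex is of the form $\tf_{i_1}\cdots\tf_{i_r}u$. Hence \emph{two morphisms out of $B_e(\infty)$ that agree at $u$ are equal}.

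\subsection{The Kashiwara involution}
The anti-automorphism of the negative part of $U_v(\widehat{\mathfrak{sl}}_e)$ that fixes each generator $f_i$ induces an involution $\ast$ of $B_e(\infty)$ with $u^\ast=u$. Put $\tf_j^\ast b=(\tf_j(b^\ast))^\ast$ and $\eps_j^\ast(b)=\eps_j(b^\ast)$.

The elementary crystal $B_j=\{b_j^n\mid n\in\Z\}$ is given by
\[
\wt b_j^n=-n\alpha_j,\qquad \eps_j(b_j^n)=n,\qquad \tf_j b_j^n=b_j^{n+1},
\]
and $\eps_i=-\infty$ for $i\neq j$. Thus $\varphi_j(b_j^n)=-n$.

\begin{theorem}[{Kashiwara \cite[Theorem 2.2.1]{Kas}}]\label{kashiwara}
For each $j$ there is an injective morphism $\theta_j:B_e(\infty)\to B_e(\infty)\otimes B_j$ with $\theta_j(u)=u\otimes b_j^0$. If $\theta_j(b)=b'\otimes b_j^n$, then $\eps_j^\ast(b)=n$ and $\theta_j(\tf_j^\ast b)=b'\otimes b_j^{n+1}$.
\end{theorem}

\subsection{Right and left operators on multisegments}
A \emph{segment} is a sequence $[a,a+1,\ldots,b]$ of consecutive residues modulo $e$, with \emph{head} $a$ and \emph{tail} $b$. If its length is $l\geq1$, we denote it by $[a;l)$ or by $(l;b]$. A symbol of length $0$ stands for zero.

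A \emph{multisegment} $\psi$ is a finite formal sum of segments. We write $m_\sigma$ for the multiplicity of the segment $\sigma$ in $\psi$, and $|\psi|$ for the total length. The weight $\wt\psi$ is minus the sum of the $\alpha_k$ over all entries $k$ of all segments of $\psi$. We call $\psi$ \emph{aperiodic} if there is no $l$ for which all $e$ segments of length $l$ occur in $\psi$. Let $\Psi$ be the set of all multisegments and $\Psi_e$ the subset of aperiodic ones.

For $l\geq1$ consider the sums
\[
U_{l,i}(\psi)=\sum_{k\geq l}\bigl(m_{(k;i]}-m_{(k;i-1]}\bigr),\qquad
\hU_{l,i}(\psi)=\sum_{k\geq l}\bigl(m_{[i;k)}-m_{[i+1;k)}\bigr).
\]
They vanish for large $l$, and they are the negatives of the sums $S_{l,i}$ and $\widehat S_{l,i}$ of \cite{JL}. Put
\[
\eps_i(\psi)=\max_{l\geq1}U_{l,i}(\psi),\qquad \heps_i(\psi)=\max_{l\geq1}\hU_{l,i}(\psi).
\]
Let $l_0$ and $\widehat l_0$ be the smallest lengths at which these maxima are attained, and define
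\[
\tf_i\psi=\psi+(l_0;i]-(l_0-1;i-1],\qquad
\hf_i\psi=\psi+[i;\widehat l_0)-[i+1;\widehat l_0-1).
\]
If $l_0>1$, the subtracted segment occurs in $\psi$ because $U_{l_0-1,i}<U_{l_0,i}$. The same holds for $\widehat l_0$. The involution $\rho$ of $\Psi$ defined by $[i;l)\mapsto(l;-i]$ exchanges $\hU_{l,i}$ and $U_{l,-i}$, so
\begin{equation}\label{mirror}
\hf_i=\rho\circ\tf_{-i}\circ\rho .
\end{equation}
We regard $\Psi$ as a crystal by means of $\wt$, $\eps_i$ and $\tf_i$.

\begin{theorem}[{\cite[Theorem 4.1]{LTV}}]\label{labels}
There is a unique morphism $B_e(\infty)\to\Psi$ sending $u$ to the empty multisegment $\emptyset$. It is injective, and its image is $\Psi_e$.
\end{theorem}

This theorem is proved again in Section 5. Until then we use it to identify $B_e(\infty)$ with $\Psi_e$.

\section{The Zelevinsky involution}

Let $\xi\in\mathbb{C}$ be a primitive $e$-th root of unity. Let $\mathcal H_n^a(\xi)$ be the affine Hecke algebra of $GL_n$ with parameter $\xi$, with its usual generators $T_1,\ldots,T_{n-1}$ and $X_1^{\pm1},\ldots,X_n^{\pm1}$. It has commuting involutive automorphisms $\flat$ and $\sharp$ given by
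\[
T_k^\flat=T_{n-k},\quad X_k^\flat=X_{n+1-k}^{-1},\qquad
T_k^\sharp=-\xi T_k^{-1},\quad X_k^\sharp=X_k^{-1}.
\]
The \emph{Zelevinsky involution} is $\tau=\flat\circ\sharp$.

The simple modules on which all eigenvalues of the $X_k$ are powers of $\xi$ are labelled by the $\psi\in\Psi_e$ with $|\psi|=n$; see \cite{CG} and \cite[\S 2]{LTV}. Twisting modules by $\flat$, $\sharp$ and $\tau$ therefore defines three involutions of $\Psi_e$, with $\psi^\tau=(\psi^\sharp)^\flat$.

\begin{theorem}[{\cite[\S\S 2.4 and 5.2]{LTV}}]\label{hecke}
Let $\psi=\tf_{i_1}\cdots\tf_{i_n}\emptyset\in\Psi_e$. Then $\psi^\flat=\rho(\psi)$ and $\psi^\sharp=\tf_{-i_1}\cdots\tf_{-i_n}\emptyset$.
\end{theorem}

\section{The equality $\ast=\tau$}

We shall prove the following theorem.

\begin{theorem}\label{main}
For every $\psi\in\Psi_e$ and every $j\in\Z/e\Z$, we have $\eps_j^\ast(\psi)=\heps_j(\psi)$ and $\tf_j^\ast\psi=\hf_j\psi$.
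\end{theorem}

The equality of the two involutions follows from it as in \cite{JL}.

\begin{corollary}
We have $\psi^\ast=\psi^\tau$ for every $\psi\in\Psi_e$.
\end{corollary}

\begin{proof}
Write $\psi=\tf_{i_1}\cdots\tf_{i_n}\emptyset$. By Theorem \ref{main}, \eqref{mirror} and Theorem \ref{hecke},
\[
\psi^\ast=\tf^\ast_{i_1}\cdots\tf^\ast_{i_n}\emptyset
=\hf_{i_1}\cdots\hf_{i_n}\emptyset
=\rho\bigl(\tf_{-i_1}\cdots\tf_{-i_n}\emptyset\bigr)
=(\psi^\sharp)^\flat=\psi^\tau.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} uses one auxiliary crystal. Let $W$ be the set $Q$ with
\[
\wt x=-x,\qquad \tf_i x=x+\alpha_i,\qquad \eps_i(x)=x_i-x_{i-1},
\]
so that $\varphi_i(x)=x_{i+1}-x_i$. We first split a factor $W$ off a multisegment, and then move $B_j$ across this factor.

\subsection{Cutting off the heads}
For $\psi\in\Psi$, let $\psi^-$ be obtained by deleting the head of every segment, so that $[a;l)$ becomes $[a+1;l-1)$. Let $x_i$ be the number of segments of $\psi$ with head $i$. Put $x=\sum_i x_i\alpha_i\in W$ and
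\[
\beta(\psi)=\psi^-\otimes x .
\]

\begin{lemma}\label{cut}
The map $\beta:\Psi\to\Psi\otimes W$ is an injective morphism. Moreover,
\begin{equation}\label{rec}
\begin{aligned}
\heps_j(\psi)&=\max\bigl(x_j-x_{j+1},\ \heps_{j+1}(\psi^-)\bigr),\\
\beta(\hf_j\psi)&=
\begin{cases}
\psi^-\otimes(x+\alpha_j)&\text{if }x_j-x_{j+1}\geq\heps_{j+1}(\psi^-),\\
\hf_{j+1}\psi^-\otimes(x+\alpha_j-\alpha_{j+1})&\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The segments of $\psi$ of length at least $2$ are determined by $\psi^-$, and those of length $1$ are then determined by $x$. So $\beta$ is injective. It clearly preserves weights. Next,
\[
U_{l+1,i}(\psi)=U_{l,i}(\psi^-)\quad(l\geq1),\qquad
U_{1,i}(\psi)=\eps_i(x)-\langle h_i,\wt\psi^-\rangle .
\]
The first identity holds because tails are unchanged. The second is additive in $\psi$, so it is enough to check it for one segment $[a,\ldots,b]$. Put $g(k)=\delta_{k,i}-\delta_{k,i-1}$. Since $\langle h_i,\alpha_k\rangle=g(k)-g(k-1)$, the right side telescopes to $g(a)+(g(b)-g(a))=g(b)$, which is the left side.

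The two numbers \eqref{tensor} attached to $\psi^-\otimes x$ are therefore
\[
s_1=\max_{l\geq2}U_{l,i}(\psi),\qquad s_2=U_{1,i}(\psi),
\]
and $\beta$ preserves $\eps_i$. If $s_2\geq s_1$, then $l_0=1$. In this case $\tf_i$ adds the segment $[i]$, which keeps $\psi^-$ and adds $\alpha_i$ to $x$. If $s_2<s_1$, then $l_0>1$, and the length selected for $\psi^-$ is $l_0-1$. Replacing $(l_0-1;i-1]$ by $(l_0;i]$ then keeps $x$ and turns $\psi^-$ into $\tf_i\psi^-$. Hence $\beta$ commutes with $\tf_i$.

For \eqref{rec}, note that
\[
\hU_{1,j}(\psi)=x_j-x_{j+1},\qquad \hU_{l+1,j}(\psi)=\hU_{l,j+1}(\psi^-)\quad(l\geq1).
\]
This gives the formula for $\heps_j(\psi)$. In the first case of \eqref{rec} we have $\widehat l_0=1$, and $\hf_j$ adds $[j]$. In the second, $\hf_j$ replaces $[j+1;\widehat l_0-1)$ by $[j;\widehat l_0)$. This changes one head from $j+1$ to $j$ and turns $\psi^-$ into $\hf_{j+1}\psi^-$.
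\end{proof}

\subsection{Moving $B_j$ across $W$}
A vertex of $W\otimes B_j$ or of $B_{j+1}\otimes W$ is determined by its weight, which we write as $-z$, and by the exponent of its elementary factor. In these coordinates define $R_j:W\otimes B_j\to B_{j+1}\otimes W$ by
\[
R_j\bigl((z-n\alpha_j)\otimes b_j^n\bigr)=b_{j+1}^p\otimes(z-p\alpha_{j+1}),
\qquad n-p=(z_j-z_{j+1})_+ .
\]

\begin{lemma}\label{swap}
The map $R_j$ is a bijective morphism.
\end{lemma}

\begin{proof}
It is bijective and preserves weights by construction. Put $d=z_j-z_{j+1}$, $y=z-n\alpha_j$ and $x=z-p\alpha_{j+1}$. Then
\begin{equation}\label{d}
\eps_j(b_j^n)-\varphi_j(y)=d=\varphi_{j+1}(b_{j+1}^p)-\eps_{j+1}(x).
\end{equation}
On both $y\otimes b_j^n$ and $b_{j+1}^p\otimes x$, the operator $\tf_i$ adds $\alpha_i$ to $z$. By \eqref{d}, it raises $n$ exactly when $i=j$ and $d\geq0$, which is when $d_+$ goes up by one. It raises $p$ exactly when $i=j+1$ and $d>0$, which is when $d_+$ goes down by one. So the relation $n-p=d_+$ is preserved, and $R_j$ commutes with $\tf_i$.

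Finally put $c=n\delta_{i,j+1}-p\delta_{i,j}$. From \eqref{two}, \eqref{d} and $d_+=n-p$ we get
\begin{align*}
\eps_i(y\otimes b_j^n)&=y_i-y_{i-1}+(n-p)\delta_{i,j}=z_i-z_{i-1}+c,\\
\varphi_i(b_{j+1}^p\otimes x)&=x_{i+1}-x_i+(n-p)\delta_{i,j+1}=z_{i+1}-z_i+c.
\end{align*}
The second line minus the first is $\langle h_i,-z\rangle$. Hence $R_j$ preserves $\eps_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $\psi$ is aperiodic, so is $\psi^-$. Thus $\beta$ restricts to a morphism $B_e(\infty)\to B_e(\infty)\otimes W$. We claim that
\[
(\theta_{j+1}\otimes1)\circ\beta=(1\otimes R_j)\circ(\beta\otimes1)\circ\theta_j .
\]
Indeed, both sides are morphisms from $B_e(\infty)$ to $B_e(\infty)\otimes B_{j+1}\otimes W$, and both send $\emptyset$ to $\emptyset\otimes b_{j+1}^0\otimes0$.

We evaluate this identity at $\psi\in\Psi_e$. Write
\[
\beta(\psi)=\psi^-\otimes x,\qquad \theta_j(\psi)=\chi\otimes b_j^n,\qquad \beta(\chi)=\chi^-\otimes y,
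\]
and put $z=y+n\alpha_j$, $d=z_j-z_{j+1}$ and $p=n-d_+$. The identity reads
\begin{equation}\label{eval}
\theta_{j+1}(\psi^-)=\chi^-\otimes b_{j+1}^p,\qquad x=z-p\alpha_{j+1}.
\end{equation}
By Theorem \ref{kashiwara}, $n=\eps_j^\ast(\psi)$ and $p=\eps_{j+1}^\ast(\psi^-)$. Also $d=x_j-x_{j+1}-p$. Therefore
\[
\eps_j^\ast(\psi)=p+d_+=\max\bigl(x_j-x_{j+1},\ \eps_{j+1}^\ast(\psi^-)\bigr).
\]

Now replace $\psi$ by $\tf_j^\ast\psi$. By Theorem \ref{kashiwara}, $\chi$ is unchanged and $n$ goes up by one. So $z$ goes up by $\alpha_j$ and $d$ goes up by one. Consequently $p$ is unchanged if $d\geq0$, and goes up by one if $d<0$. By \eqref{eval} and Theorem \ref{kashiwara} for $\theta_{j+1}$, this means that
\[
\beta(\tf_j^\ast\psi)=
\begin{cases}
\psi^-\otimes(x+\alpha_j)&\text{if }x_j-x_{j+1}\geq\eps^\ast_{j+1}(\psi^-),\\
\tf^\ast_{j+1}\psi^-\otimes(x+\alpha_j-\alpha_{j+1})&\text{otherwise.}
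\end{cases}
\]

We have obtained the recursion \eqref{rec} with stars in place of hats. At $\psi=\emptyset$, all the $\eps_j^\ast$ and $\heps_j$ vanish, and both operators give $[j]$ by the first case. For $\psi\neq\emptyset$ we have $|\psi^-|<|\psi|$. Since $\beta$ is injective, the theorem follows for all $j$ by induction on $|\psi|$.\qed

\begin{example}
Take $e=3$, $j=0$ and $\psi=[0,1]+[1]$. Then $\beta(\psi)=[1]\otimes(\alpha_0+\alpha_1)$, and $x_0-x_1=0<1=\eps_1^\ast([1])$. The second case gives $\beta(\tf_0^\ast\psi)=2[1]\otimes2\alpha_0$, that is, $\tf_0^\ast\psi=2[0,1]$.
\end{example}

\section{The labelling of $B_e(\infty)$ revisited}

Lemmas \ref{cut} and \ref{swap} make no reference to $B_e(\infty)$. We now deduce Theorem \ref{labels} from them and from Theorem \ref{kashiwara}. The idea of comparing two crystals inside a long tensor product is that of Kashiwara and Saito \cite[Proposition 3.2.3]{KS}.

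\subsection{The embedding}
A \emph{word} is a product of operators $\tf_i$. Fix a positive multiple $N$ of $e$. For vertices $b,b'$ of two crystals in which all the $\eps_i$ are finite, write $b\sim b'$ if, for all words $w,w'$ of length less than $N$ and all $i$,
\[
\eps_i(wb)=\eps_i(wb')\qquad\text{and}\qquad wb=w'b\iff wb'=w'b'.
\]
This is an equivalence relation, and every vertex is equivalent to its image under an injective morphism. Call a vertex \emph{neutral} if its weight and all its $\eps_i$ are zero.

\begin{lemma}\label{screen}
If $b,c_1,\ldots,c_N$ are neutral and $c=c_1\otimes\cdots\otimes c_N$, then $b\otimes c\sim c$.
\end{lemma}

\begin{proof}
In \eqref{tensor}, the factors of an initial run of neutral vertices all have $s_k=0$. So among them $\tf_i$ can act only on the last. By induction, a word of length $r<N$ leaves $b,c_1,\ldots,c_{N-r}$ unchanged. As long as $c_1$ is unchanged, the factor $b$ affects neither the maximum of the $s_k$ nor the factor on which $\tf_i$ acts. Hence $w(b\otimes c)=b\otimes wc$ and $\eps_i(b\otimes wc)=\eps_i(wc)$ for every word $w$ of length less than $N$.
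\end{proof}

Consider the neutral vertices
\[
c=(b_{e-1}^0\otimes\cdots\otimes b_0^0)^{\otimes N},\qquad o=0^{\otimes N}\in W^{\otimes N}.
\]
Each is a product of $N$ neutral vertices. Iterating the $\theta_j$ gives $u\sim u\otimes c$, and iterating $\beta$ gives $\emptyset\sim\emptyset\otimes o$. The maps $R_j$ move each elementary factor across $W^{\otimes N}$, raising its index by $N\equiv0\pmod e$. This gives $o\otimes c\sim c\otimes o$. With Lemma \ref{screen} we obtain
\[
u\sim u\otimes c\sim c\sim o\otimes c\sim c\otimes o\sim o\sim\emptyset\otimes o\sim\emptyset .
\]
Since $N$ is arbitrarily large, $wu\mapsto w\emptyset$ is a well-defined injective map $B_e(\infty)\to\Psi$ that preserves the $\eps_i$ and commutes with the $\tf_i$. It preserves weights because $\tf_i$ lowers the weight by $\alpha_i$ on both sides. It is thus a morphism, and it is the only one sending $u$ to $\emptyset$.

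\subsection{Its image}
It remains to show that the multisegments $w\emptyset$ are exactly the aperiodic ones. We use the identity
\begin{equation}\label{diff}
U_{l,i}-U_{l+1,i}=m_{(l;i]}-m_{(l;i-1]}.
\end{equation}

Suppose that $\psi$ is aperiodic and $\tf_i\psi$ is not. Only the multiplicity of $(l_0;i]$ has gone up, so $\psi$ contains $(l_0;i-1]$ but not $(l_0;i]$. Then $U_{l_0,i}(\psi)<U_{l_0+1,i}(\psi)$ by \eqref{diff}, contrary to the choice of $l_0$. Hence every $w\emptyset$ is aperiodic.

Conversely, let $\psi\neq\emptyset$ be aperiodic, and let $L$ be the greatest length of its segments. For some $i$, the segment $(L;i]$ occurs in $\psi$ and $(L;i-1]$ does not. Then $\eps_i(\psi)\geq U_{L,i}(\psi)>0$, so there is a largest $l$ with $U_{l,i}(\psi)=\eps_i(\psi)$. By \eqref{diff}, $(l;i]$ occurs in $\psi$. Put
\[
\chi=\psi-(l;i]+(l-1;i-1].
\]
Passing from $\psi$ to $\chi$ lowers $U_{k,i}$ by $2$, $1$ or $0$ according as $k<l$, $k=l$ or $k>l$. So $l$ is the smallest length at which $U_{k,i}(\chi)$ is maximal, and $\tf_i\chi=\psi$.

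If $\chi$ were not aperiodic, we would have $l>1$, and $\psi$ would contain $(l-1;i]$ but not $(l-1;i-1]$. By \eqref{diff} this would give $U_{l-1,i}(\psi)>U_{l,i}(\psi)=\eps_i(\psi)$, which is impossible. So $\chi$ is aperiodic, and induction on $|\psi|$ completes the proof of Theorem \ref{labels}.\qed

\end{document}
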